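\documentclass[12pt,a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\lop}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}

\title[Shadowing and actions on twisted sums]{A shadowing lemma for group actions on twisted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an amenable group and let $X$ be a Banach $G$-space that is equivariantly complemented in its bidual. Castillo and Ferenczi proved that split exact sequences of $G$-spaces with kernel $X$ split equivariantly, that $G$-centralizers into $X$ are bounded perturbations of equivariant maps, and that uniformly bounded compatible families of operators on a twisted sum can be corrected to actions. We derive all three results from one elementary lemma: every pseudo-orbit has exactly one shadow. Equivariance and the group law both follow from uniqueness, so no derivation or cocycle has to be computed. We also show that neither hypothesis can be omitted from the third result, which answers a question of those authors.
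\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ acts boundedly on two Banach spaces $X$ and $Y$, and let $0\to X\to Z\to Y\to 0$ be an exact sequence. Three correction problems arise:
\begin{itemize}
\item[(a)] To turn a splitting of the sequence into an equivariant one, when $G$ acts on $Z$ as well.
\item[(b)] To turn a map that commutes with $G$ up to a bounded error into an equivariant map.
\item[(c)] To turn a bounded family of operators on $Z$, each lifting an element of $G$, into an action.
\end{itemize}
The main theorem of Castillo and Ferenczi \cite{CF} solves them under two conditions: (A), that $G$ is amenable, and (U), that $X$ is the range of an equivariant projection on $X^{**}$. It consists of the following assertions, all of which are proved below.
\begin{itemize}
\item Under (A) and (U), an exact sequence of $G$-spaces that splits also $G$-splits, and equivalent sequences are $G$-equivalent (\cite[10.7--10.9]{CF}; here Theorem \ref{split} and Corollary \ref{conj}).
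\item Under (A) and (U), each $G$-centralizer lies at bounded distance from an equivariant map (\cite[3.10]{CF}; here Proposition \ref{central}).
\item Under (A) and (U), a uniformly bounded family of lifts gives rise to a compatible action (\cite[11.1]{CF}; here Theorem \ref{action}).
\item With no condition on $G$ or $X$, a quasilinear map whose twisted sum carries a compatible action differs from a $G$-centralizer by a linear map (\cite[10.3]{CF}; here Proposition \ref{linear}).
\end{itemize}

In \cite{CF} operators on $Z$ are written as triangular matrices, and each of (a), (b), (c) gets its own average and its own verification. Problem (a) is first reduced to a statement on derivations through a change of ambient space. The other standard route is Johnson's vanishing theorem for bounded cohomology \cite{J}, in degree one for (a) and (b) and in degree two for (c). For (c) it requires one to form a $2$-cocycle from the defect of the family, check the cocycle identity, solve the coboundary equation, and check that the corrected family is multiplicative.

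We replace all of this by Lemma \ref{shadow}, which has a three-line proof. It \emph{characterizes} the corrected object as the only solution of a relation that is stable under translation. The two sides of each identity to be proved satisfy the same relation, and so they are equal. The invariance of the mean is used once, and problem (c) becomes as easy as problem (b).

Several ingredients are classical. The operator $M$ of Lemma \ref{mean} is the usual witness of relative injectivity \cite{H}, \cite[Proposition 4.18]{F}, followed by the projection in (U). For the bare splitting statement, Theorem \ref{split}(i), our one-line argument is the averaging of projections found in \cite{R,H,CL}. It is shorter than the proof in \cite{CF}, but it is not new and we do not improve on it. The simplification we claim concerns the theorem as a whole, and above all problem (c). The idea that uniqueness of shadows forces intertwining comes from hyperbolic dynamics \cite{B}. Regarding an approximate representation as a map into functions on $G$, where translation is an exact action, is familiar from stability theory \cite{DOT}.

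It is asked in \cite[Section 11.1]{CF} whether (A) and (U) are needed for (c). The last section, on which the proofs above do not depend, shows that they are:
\begin{itemize}
\item Problem (c) may have no solution when $G$ is abelian and $X=c_0$.
\item It may have no solution when $G=\mathrm{PSL}_2(\R)$ and $X=\ell_2$.
\end{itemize}

\section{The Background}

We keep the terminology of \cite{CF}. The group $G$ is discrete and has identity $e$. A \emph{$G$-space} is a Banach space with a uniformly bounded representation of $G$, and a \emph{$G$-operator} is an operator that intertwines the representations. The actions on $X$, $Z$, $Y$ are called $u$, $\lambda$, $v$. The space $X$ is a \emph{$G$-ultrasummand} if there is a $G$-operator $P:X^{**}\to X$ that is the identity on $X$; this is condition (U). Only $X$ has to be locally convex in what follows, and the other spaces may be quasi-Banach.

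In an exact sequence
$$0\To X\To Z\stackrel{\pi}{\To} Y\To 0$$
we regard $X$ as a subspace of $Z$. An operator $T$ on $Z$ \emph{lifts} $g\in G$ if $T|_X=u(g)$ and $\pi T=v(g)\pi$. A bounded action $\lambda$ on $Z$ is \emph{compatible} if $\lambda(g)$ lifts $g$ for all $g$, and we then speak of an exact sequence of $G$-spaces. The sequence \emph{splits} if there is a bounded projection of $Z$ onto $X$, and it \emph{$G$-splits} if that projection can be chosen to be a $G$-operator. An \emph{equivalence} between two sequences with the same ends is an operator $T:Z_1\to Z_2$ with $T|_X=\Id$ and $\pi_2T=\pi_1$. It is a \emph{$G$-equivalence} if it is also a $G$-operator.

Let $\Delta$ be a dense invariant subspace of $Y$. Let $\Sigma\supset X$ be a vector space, the \emph{ambient space}, to which $u$ extends as a linear action, still called $u$. (Such an extension always exists: use the identity on an algebraic complement of $X$.) A homogeneous map $B:\Delta\to\Sigma$ is \emph{bounded} if it takes values in $X$ and $\|By\|_X\le C\|y\|$. A homogeneous map $\Omega:\Delta\to\Sigma$ is \emph{quasilinear}, written $\Omega:\Delta\lop X$, if $\Omega(y+y')-\Omega y-\Omega y'$ lies in $X$ and has norm at most $C(\|y\|+\|y'\|)$. It is \emph{trivial} if it is the sum of a linear map and a bounded map. It is a \emph{$G$-centralizer} if the commutators
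$$[u(g),\Omega,v(g)]=u(g)\Omega-\Omega v(g)$$
are bounded with a constant independent of $g$, and it is \emph{$G$-equivariant} if they vanish. The twisted sum $X\oplus_\Omega Y$ is the completion of
$$X\oplus_\Omega\Delta=\{(\omega,y)\in\Sigma\times\Delta:\ \omega-\Omega y\in X\}$$
under the quasi-norm $\|\omega-\Omega y\|_X+\|y\|$.

\section{Pseudo-orbits and their shadows}

Throughout this section (A) and (U) are assumed. The letter $h$ is reserved for the running index of a family indexed by $G$. Thus $M(x_h)$ denotes the value of $M$ at the whole family $(x_h)_{h\in G}$.

\begin{lemma}\label{mean}
There is a bounded linear operator $M:\ell_\infty(G,X)\to X$ such that, for all $x\in X$, $(x_h)\in\ell_\infty(G,X)$ and $g\in G$,
\begin{equation}\label{M}
M(u(h)x)=x,\qquad M(x_{hg})=u(g)M(x_h).
\end{equation}
\end{lemma}

\begin{proof}
Take a right invariant mean $\mu$ on $G$ and put
$$M(x_h)=P\int u(h)^{-1}x_h\,d\mu(h),$$
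where the integral is the element $x^*\mapsto\int\langle x^*,u(h)^{-1}x_h\rangle\,d\mu(h)$ of $X^{**}$. The first identity is clear. The second follows from $u(h)^{-1}x_{hg}=u(g)\,u(hg)^{-1}x_{hg}$, the invariance of $\mu$, and $Pu(g)^{**}=u(g)P$.
\end{proof}

Let $V$ be any vector space containing $X$. For two families in $V$, write $a_h\approx b_h$ if $(a_h-b_h)$ is a bounded family in $X$ and $M(a_h-b_h)=0$. This is congruence modulo the linear space $\ker M$, so it is an equivalence relation. By \eqref{M},
\begin{equation}\label{shift}
a_h\approx b_h\quad\Longrightarrow\quad a_{hg}\approx b_{hg}\qquad(g\in G).
\end{equation}

\begin{defin}
Let $T_h:V\to V$ be linear maps with $T_h|_X=u(h)$ and $T_e=\Id$; they need not form an action. A family $(a_h)$ in $V$ is a \emph{pseudo-orbit} if $(a_h-T_ha_e)$ is a bounded family in $X$. A \emph{shadow} of $(a_h)$ is a vector $z\in V$ such that $T_hz\approx a_h$.
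\end{defin}

\begin{lemma}\label{shadow}
Every pseudo-orbit has exactly one shadow, namely
$$z=a_e+M(a_h-T_ha_e).$$
\end{lemma}

\begin{proof}
Looking at $h=e$, we see that a shadow must have the form $z=a_e+x$ with $x\in X$. For such $z$ the family $a_h-T_hz=(a_h-T_ha_e)-u(h)x$ is bounded in $X$, and $M$ sends it to $M(a_h-T_ha_e)-x$. This vanishes for exactly one $x$.
\end{proof}

\section{$G$-centralizers}

A centralizer carries orbits to pseudo-orbits, and taking shadows makes it equivariant.

\begin{prop}\label{central}
Assume (A) and (U), and let $\Omega:\Delta\lop X$ be a $G$-centralizer with ambient space $\Sigma$. There is a $G$-equivariant map $\Omega':\Delta\to\Sigma$ such that $\Omega'-\Omega$ is bounded. If $\Omega$ is linear, or merely trivial, then $\Omega'$ can be chosen linear.
\end{prop}

\begin{proof}
Take $V=\Sigma$ and $T_h=u(h)$. For $y\in\Delta$ the family $(\Omega v(h)y)$ is a pseudo-orbit. Let $\Omega'y$ be its shadow:
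\begin{equation}\label{omega}
\Omega'y=\Omega y+M\big(\Omega v(h)y-u(h)\Omega y\big).
\end{equation}
The formula shows that $\Omega'-\Omega$ is homogeneous and bounded, and that $\Omega'$ is linear if $\Omega$ is. Applying \eqref{shift} to $u(h)\Omega'y\approx\Omega v(h)y$ gives
$$u(h)\,u(g)\Omega'y\approx\Omega v(h)\,v(g)y.$$
By uniqueness of shadows, $u(g)\Omega'y=\Omega'v(g)y$.

If $\Omega=L+B$ with $L$ linear and $B$ bounded, then $L$ is a $G$-centralizer too, and we apply the above to $L$.
\end{proof}

The next statement uses neither (A) nor (U). As in \cite{CF}, the centralizer is the natural bounded section of the quotient map. We only add that the larger ambient space can be written down directly.

\begin{prop}\label{linear}
Let $\Omega:\Delta\lop X$ have ambient space $\Sigma$, and let $\lambda$ be a compatible action on $X\oplus_\Omega Y$. There are an ambient space $\Sigma'\supset\Sigma$ and a linear map $L:\Delta\to\Sigma'$ such that $\Omega+L$ is a $G$-centralizer.
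\end{prop}

\begin{proof}
Put $\Sigma'=\Sigma\times\Delta$ and $Ly=(0,y)$, and identify $\Sigma$ with $\Sigma\times\{0\}$. The space $X\oplus_\Omega\Delta=\pi^{-1}(\Delta)$ is $\lambda$-invariant. Its sum with $\Sigma$ is $\Sigma'$ and its intersection with $\Sigma$ is $X$, so $u$ and $\lambda$ combine into one action on $\Sigma'$. The vector $(\Omega+L)y=(\Omega y,y)$ lies in $\pi^{-1}(y)$ and has quasi-norm $\|y\|$. Hence $\lambda(g)(\Omega+L)y-(\Omega+L)v(g)y$ lies in $\ker\pi=X$ and has norm at most $C\|y\|$, with $C$ independent of $g$.
\end{proof}

\section{Exact sequences of $G$-spaces}

We begin with problem (a).

\begin{theorem}\label{split}
Let $G$ be an amenable group and $X$ a $G$-ultrasummand.
\begin{itemize}
\item[(i)] If an exact sequence $0\to X\to Z\to Y\to0$ of $G$-spaces splits, then it $G$-splits.
\item[(ii)] If two exact sequences $0\to X\to Z_i\to Y\to0$ of $G$-spaces, $i=1,2$, are equivalent, then they are $G$-equivalent.
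\end{itemize}
\end{theorem}

\begin{proof}
(i) Given a projection $p:Z\to X$, put $Qz=M(p\lambda(h)z)$. The two identities \eqref{M} say that $Q|_X=\Id$ and $Q\lambda(g)=u(g)Q$.

(ii) Let $T:Z_1\to Z_2$ be an equivalence. The operators $\lambda_2(g)T-T\lambda_1(g)$ are uniformly bounded, take values in $X$ and vanish on $X$. So $T$ is a linear $G$-centralizer $Z_1\lop X$ with ambient space $Z_2$. By \eqref{omega}, the equivariant map $T'$ differs from $T$ by an operator $Z_1\to X$ that vanishes on $X$. Thus $T'$ is a $G$-equivalence.
\end{proof}

Part (i) is also the case of (ii) in which $Z_2=X\oplus Y$ with the diagonal action. To recover the coordinates used in \cite{CF}, let $Z_i=X\oplus_{\Omega_i}Y$ and $\lambda_i(g)(\omega,y)=(u(g)\omega+d_i(g)y,v(g)y)$. Over $\Delta$, an equivalence has the form $(\omega,y)\mapsto(\omega-Ly,y)$ with $L$ linear and $\Omega_1-\Omega_2-L$ bounded. It is a $G$-operator exactly when $d_1-d_2=-[u,L,v]$. So (ii) states that $\Omega_1-\Omega_2$ trivial implies $(\Omega_1,d_1)\simeq(\Omega_2,d_2)$ in the notation of \cite{CF}.

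Taking $T=\Id$ in the proof of (ii), and factoring $T'-\Id$ through $\pi$, we obtain:

\begin{corollary}\label{conj}
Under (A) and (U), any two compatible actions on $Z$ are conjugate by an operator $\Id+A\pi$ with $A\in\mathfrak L(Y,X)$.
\end{corollary}

Problem (c) is solved by the same use of uniqueness as problem (b).

\begin{theorem}\label{action}
Let $G$ be an amenable group, $X$ a $G$-ultrasummand, $Y$ a $G$-space, and $0\to X\to Z\to Y\to0$ an exact sequence. If $(T_g)_{g\in G}$ is a uniformly bounded family of operators on $Z$ such that $T_g$ lifts $g$, then $Z$ carries a compatible action.
\end{theorem}

\begin{proof}
We may replace $T_e$ by $\Id$. The operators $T_{hg}-T_hT_g$ are uniformly bounded, take values in $X$ and vanish on $X$. So $(T_{hg}z)$ is a pseudo-orbit in $V=Z$ for each $g$ and $z$. Let $\lambda(g)z$ be its shadow:
$$\lambda(g)z=T_gz+M\big((T_{hg}-T_hT_g)z\big).$$
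The formula shows that the $\lambda(g)$ are uniformly bounded operators, that $\lambda(g)$ lifts $g$, and that $\lambda(e)=\Id$. For $g,k\in G$, the definition of shadow and \eqref{shift} give
$$T_h\,\lambda(g)\lambda(k)z\approx T_{hg}\,\lambda(k)z\approx T_{hgk}\,z.$$
By uniqueness of shadows, $\lambda(g)\lambda(k)z=\lambda(gk)z$.
\end{proof}

This completes the proof of the four assertions in the Introduction.

\section{Variations and comments}

\subsection{What the proofs use}
Conditions (A) and (U) served only to produce an operator $M$ satisfying \eqref{M}. Conversely, let $G$ act on $\ell_\infty(G,X)$ by right translation, and embed $X$ by $x\mapsto(u(h)x)$. Evaluation at $e$ splits this embedding, and a $G$-splitting of it is precisely an operator satisfying \eqref{M}. Consequently, for any group $G$ and any $G$-space $X$, if the conclusion of Theorem \ref{split}(i) holds for all sequences with kernel $X$, then so do the conclusions of Proposition \ref{central}, Theorem \ref{split}(ii) and Theorem \ref{action}.

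\subsection{The hypotheses in problems (a) and (b)}
Two known examples settle this point. In both, $Y$ is the scalar field with the trivial action, so the sequence splits and a linear section of $\pi$ is a $G$-centralizer with ambient space $Z$. A solution of (a) or of (b) would give an invariant vector in $\pi^{-1}(1)$.

For (A), let $G$ be any non-amenable group, and take $Z=\ell_\infty(G)^*$ with the action induced by translation and $\pi(\phi)=\phi(1)$, as in \cite{J}. The kernel is the dual of the $G$-space $\ell_\infty(G)/\{\text{constants}\}$, so it satisfies (U). If $\phi\in\pi^{-1}(1)$ were invariant, then $|\mathrm{Re}\,\phi|$, once normalized, would be an invariant mean.

For (U), take $Z=c$, $\pi=\lim$, and the abelian group of finitely supported changes of sign \cite[Section 11.4]{CF}. Here the only invariant vector is $0$.

\subsection{Problem (c) without (U)}
We use the classical sequence associated with an almost disjoint family \cite{JL}.

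\begin{prop}
The conclusion of Theorem \ref{action} can fail when $G$ is abelian and $X=c_0$ has the trivial action.
\end{prop}

\begin{proof}
Let $\mathcal A$ be an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. Let $Z\subset\ell_\infty$ be the closed span of $c_0$ and the vectors $1_A$, $A\in\mathcal A$. Put $z(A)=\lim_{n\in A}z_n$. The map $\pi z=(z(A))_{A\in\mathcal A}$ defines an exact sequence
$$0\To c_0\To Z\To c_0(\mathcal A)\To0.$$
It does not split, because countably many functionals separate the points of $Z$ but not those of $c_0(\mathcal A)$.

Let $G$ be the group of finite subsets of $\mathcal A$ under symmetric difference, and let $v(F)$ change the sign of the coordinates in $F$. For each $F$ choose pairwise disjoint cofinite subsets $A^F\subset A$, $A\in F$. Then
$$T_Fz=z-2\sum_{A\in F}z(A)1_{A^F}$$
lifts $F$ and has norm at most $3$.

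Suppose that $\lambda$ is a compatible action. The operators $Q_F=\frac12(\Id-\lambda(F))$ are uniformly bounded projections that vanish on $c_0$. If $\pi z$ vanishes on $F$, then $Q_Fz\in c_0$, and so $Q_Fz=Q_F^2z=0$. In particular $\lambda(F\setminus\{A\})$ fixes $1_A$. For $A\in F$ it follows that $Q_F1_A=Q_{\{A\}}1_A=:z_A$. Therefore
$$\Big\|\sum_{A\in F}a_Az_A\Big\|=\Big\|Q_F\sum_{A\in F}a_A1_{A^F}\Big\|\le\|Q_F\|\max_{A\in F}|a_A|.$$
Since $\pi z_A=e_A$, the map $e_A\mapsto z_A$ extends to a bounded linear section of $\pi$, a contradiction.
\end{proof}

\subsection{Problem (c) without (A)}
The obstruction below is modelled on the bounded Euler class of an action on the circle \cite{G}. Let $G=\mathrm{PSL}_2(\R)$ act on the projective line, identified with $\R/\mathbb Z$. Let $\Gamma$ be the group of all lifts of these homeomorphisms to $\R$. Its elements are increasing and commute with $\tau(t)=t+1$, and $\tau$ generates the kernel of $\Gamma\to G$. The group $\Gamma$ is the universal cover of $G$. Being a connected semisimple Lie group, it equals its commutator subgroup.

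\begin{prop}
The conclusion of Theorem \ref{action} can fail when $G=\mathrm{PSL}_2(\R)$ and $X=\ell_2$ has the trivial action.
\end{prop}

\begin{proof}
Fix a Banach space $E$ that contains $X$ as an uncomplemented subspace, for instance $\ell_\infty$. Let $Z$ be the space of continuous functions $f:\R\to E$ for which $f(t+1)-f(t)$ is a constant $\delta f$ belonging to $X$. It is a Banach space with the norm $\max_{0\le t\le1}\|f(t)\|$. Identify $X$ with the constant $X$-valued functions, and put $Y=Z/X$.

The formula $R_\gamma f=f\circ\gamma^{-1}$ represents $\Gamma$ on $Z$ and fixes $X$ pointwise. Since $R_\tau f=f-\delta f$, it induces a representation $v$ of $G$ on $Y$. Each $g\in G$ has a lift $\gamma$ with $\gamma^{-1}([0,1])\subset[0,2]$, and then $T_g=R_\gamma$ has norm at most $3$. So $v$ is bounded, and the $T_g$ are uniformly bounded lifts.

Suppose that $\lambda$ is a compatible action. For $\gamma\in\Gamma$ lying over $g$, the operator $D_\gamma=\lambda(g)-R_\gamma$ takes values in $X$. As $G$ acts trivially on $X$,
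$$D_{\gamma\eta}=D_\eta+D_\gamma R_\eta\qquad(\gamma,\eta\in\Gamma).$$
For $x\in X$ let $f_x(t)=tx$, and define $\chi(\gamma)\in\mathfrak L(X)$ by $\chi(\gamma)x=D_\gamma f_x$. We have $R_\eta f_x-f_x=w_\eta x$, where $w_\eta(t)=\eta^{-1}(t)-t$ is periodic. Hence
$$\big(\chi(\gamma\eta)-\chi(\gamma)-\chi(\eta)\big)x=D_\gamma(w_\eta x).$$
Because $w_\eta$ is periodic, the right-hand side makes sense for every $x\in E$ and defines an operator $E\to X$. So $\chi$ induces a homomorphism from $\Gamma$ to the additive group $\mathfrak L(X)/\mathcal E$, where $\mathcal E$ is the space of restrictions to $X$ of operators $E\to X$. This homomorphism is zero, since $\Gamma$ equals its commutator subgroup. But $D_\tau=\delta$, so $\chi(\tau)=\Id_X$. Thus $\Id_X\in\mathcal E$, which means that $X$ is complemented in $E$, a contradiction.
\end{proof}

\end{document}
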